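# Downward categoricity in $L_{\kappa,\omega}$ for $\kappa$ measurable: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelah's theorem that a theory $T$ in $L_{\kappa,\omega}$, $\kappa$ measurable, which is categorical in a successor $\lambda$ is categorical in all cardinals from some $\mu_0<\beth_{(2^{\kappa+|T|})^+}$ up to $\lambda$. Amalgamation is proved on the way. Beyond elementary model theory, only the classical theorems of Łoś on ultrapowers and of Morley on omitting types are quoted.

## 0. Introduction

Our subject is the downward transfer of categoricity in $L_{\kappa,\omega}$. For $\kappa$ strongly compact it is due to Makkai and Shelah [MS]. For $\kappa$ measurable, Kolman and Shelah [KS] derived amalgamation from categoricity, and Shelah [Sh472] went on to prove the following.

**Theorem.** *Let $\kappa$ be measurable, $T\subseteq L_{\kappa,\omega}$ a theory, and $\chi=\kappa+|T|$. If $T$ is categorical in a successor cardinal $\lambda$, then there is $\mu_0<\beth_{(2^\chi)^+}$ such that $T$ is categorical in every $\mu$ with $\mu_0\le\mu\le\lambda$.*

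The proof in [Sh472] obtains symmetry and local character of non-forking from non-structure theorems, using ultrapowers iterated along linear orders and trees. It continues with ranks, isolated extensions and orthogonality.

The shortest alternative known to us takes amalgamation and tameness from [KS] and [Sh472]. It then applies Vasey's downward transfer for tame abstract elementary classes [Va], which builds on [Sh394] and [GV]. That transfer needs either good frames and orthogonality, or the machinery of [Sh394]: non-splitting, limit models, and a preliminary transfer of saturation.

The recent preprint [OA1] on eventual categoricity gives no numerical threshold, so it does not yield the theorem. By its companion [OA2], under CH the first Hanf number is not a valid threshold for arbitrary abstract elementary classes.

The present proof uses none of these results. The savings come from three places.

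1. We work with a single operation $M\mapsto M^*$. Realizing one type in $N\cup N^*\cup N^{**}\cup\cdots$ shows that heirs and coheirs coincide (Lemma 1.11). This is the main new point. It replaces the order property and the non-structure theory. Tameness and the saturation of unions of saturated models follow from it in a few lines each.
2. The filtration needed for amalgamation is built directly from the operation (1.3), with no analysis of linear orders.
3. Morley's theorem is applied to arbitrary Vaughtian pairs, and the stretched pair is automatically saturated (2.4). So there is no preliminary transfer of saturation, no second categoricity cardinal and no induction on cardinals.

The other ideas are borrowed, although we prove what we use. The comparison of two filtrations in 1.3 follows [KS, §2]. The definition of non-forking by ultrapowers and the arguments for 1.10(5) and 2.1 are from [Sh472]. Claim 1.5 is a form of Shelah's lemma that saturated models are model-homogeneous [Sh300], and the counting in 1.8 is Morley's. Heirs and coheirs come from first-order stability theory [LP].

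The strategy of minimal types and Vaughtian pairs goes back to [BL]. Its version for abstract classes, including the stretching of pairs by omitting types, is in [Sh394], [GV] and [Ba]. Vasey [Va] observed that under tameness it reaches the first Hanf number.

Section 1 develops types. Section 2 gives three constructions of saturated models. The theorem is proved in Section 3.

**Notation.** As in [Sh472], $L$ is the vocabulary and $\mathcal F\supseteq T$ is a fragment of $L_{\kappa,\omega}$, both of cardinality at most $\chi$. A *model* is a model of $T$ of cardinality at least $\chi$. The symbol $\preceq$ and the words *submodel*, *extension* and *embedding* refer to $\mathcal F$-elementarity. An embedding is *over $N$* if it fixes $N$ pointwise. We freely use the downward Löwenheim–Skolem theorem, the Tarski–Vaught theorem on directed unions, and the fact that $M_0\subseteq M_1$ and $M_0,M_1\preceq M$ imply $M_0\preceq M_1$.

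## 1. Making types behave

We first show that large models realize all types over small submodels. The properties of non-forking are then obtained by realizing types in well chosen large models.

**Context 1.1.** The theory $T$ is categorical in $\lambda=\theta^+$. Put $H=\beth_{(2^\chi)^+}$, a limit cardinal. If $\lambda<H$, the theorem holds with $\mu_0=\lambda$, so we assume $\theta\ge H$. A model is *small* if it has cardinality at most $\theta$, and *large* otherwise.

**Fact 1.2.** *One can assign to each model $M$ a large extension $M^*$, and to each embedding $h:N\to M$ an embedding $h^*:N^*\to M^*$ extending $h$, so that the following hold. For $N\preceq M$, we write $e_{N,M}:N^*\to M^*$ for the map assigned to the inclusion.*

1. *$(gh)^*=g^*h^*$ and $\mathrm{id}^*=\mathrm{id}$.*
2. *If $a\in N^*\setminus N$, then $e_{N,M}(a)\notin M$.*
3. *Every $A\subseteq M^*$ lies in the range of $e_{N,M}$ for some $N\preceq M$ with $\|N\|\le|A|+\chi$.*

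*Proof.* Let $D$ be a non-principal $\kappa$-complete ultrafilter on $\kappa$. Put $U(M)=M^\kappa/D$ and $U(h)([f])=[h\circ f]$, and identify $M$ with its diagonal image. By Łoś's theorem, a formula of $L_{\kappa,\omega}$ holds in $U(M)$ exactly when it holds at $D$-almost all coordinates. So $M\preceq U(M)$, and $U(h)$ is an embedding extending $h$. Also $U(M)\ne M$, since $\|M\|\ge\kappa$.

Iterate $U$ on models and on maps, taking unions at limits, and let $M^*=U^\lambda(M)$ and $h^*=U^\lambda(h)$. Then $M^*$ is large and (1) holds. For (2), a function which is not almost constant remains so after composition with an injection. It is enough to prove (3) for a single element, and this follows by induction on the stage at which the element appears, since a function on $\kappa$ has at most $\chi$ values. $\square_{1.2}$

**Claim 1.3.** *Every small model $M$ is an amalgamation base: any two small extensions of $M$ embed over $M$ into a common extension.*

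*Proof.* Choose a strictly increasing continuous chain $\langle C_\alpha:\alpha<\lambda\rangle$ of small models with $C_0=M$ and $C_\alpha\preceq C_{\alpha+1}\preceq C_\alpha^*$. Let $C$ be its union. We first show:

$(\otimes)$ For every $\alpha<\lambda$, every $Y\succeq C_\alpha$ can be amalgamated with $C$ over $C_\alpha$.

Define $h_\beta:C_\beta\to Y_\beta$ for $\alpha\le\beta<\lambda$ as follows. Start with the inclusion into $Y_\alpha=Y$. Put $Y_{\beta+1}=Y_\beta^*$ and $h_{\beta+1}=h_\beta^*\restriction C_{\beta+1}$, and take unions at limits. Then $\bigcup_\beta h_\beta$ witnesses $(\otimes)$.

Now choose a second strictly increasing continuous chain $\langle X_\alpha:\alpha<\lambda\rangle$ of small models. Whenever $X_\alpha$ has two small extensions with no amalgam, let $X_{\alpha+1}$ be one of the two. By categoricity we may assume that this chain also has union $C$. As $\lambda$ is regular, $X_\alpha=C_\alpha$ for some $\alpha$. By $(\otimes)$, $X_{\alpha+1}$ can be amalgamated with every extension of $X_\alpha$. Hence $C_\alpha$ is an amalgamation base.

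Let $N_1,N_2$ be small extensions of $M$. By $(\otimes)$ for $C_0$, each $N_\ell$ embeds over $M$ into a small extension of $C_\alpha$. Amalgamate these two extensions over $C_\alpha$. $\square_{1.3}$

**Definition 1.4.** Let $M$ be small.

1. Let $a_\ell\in N_\ell\succeq M$ with $N_\ell$ small, for $\ell=1,2$. The pairs $(a_1,N_1)$ and $(a_2,N_2)$ *have the same type over $M$* if some amalgam of $N_1,N_2$ over $M$ identifies $a_1$ with $a_2$. By 1.3 this is an equivalence relation. The class of $(a,N)$ is $\mathrm{tp}(a,M,N)$, and $S(M)$ is the set of classes.
2. For large $N$, compute $\mathrm{tp}(a,M,N)$ in any small submodel containing $M\cup\{a\}$.
3. The type $\mathrm{tp}(a,M,N)$ is *algebraic* if $a\in M$. Realizations, restrictions to submodels, and images under isomorphisms have their evident meanings.
4. If $\|M\|>\chi$, then $M$ is *saturated* if it realizes all types over its submodels of smaller cardinality.

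Thus equality of types over $M$ is the least equivalence relation which identifies $(a,N)$ with $(h(a),N')$ for every embedding $h:N\to N'$ over $M$. By 1.3, a type over $M$ extends to a type over any small extension of $M$.

**Claim 1.5.**

1. *Let $N\preceq M$ and $\|N\|\le\nu\le\theta$. Assume:*

   $(*)$ *whenever $N\preceq X\preceq M$ and $Y$ is a proper extension of $X$ with $\|Y\|\le\nu$, there is $a\in Y\setminus X$ such that $M$ realizes $\mathrm{tp}(a,X,Y)$.*

   *Then every $N'\succeq N$ of cardinality at most $\nu$ embeds into $M$ over $N$.*

2. *Two saturated models of the same cardinality are isomorphic. Moreover, any isomorphism between submodels of cardinality $\chi$ extends to an isomorphism between them.*

*Proof.* (1) Suppose that $N'$ does not embed. For $i<\nu^+$ we build increasing continuous chains of models $X_i\preceq M$ and $Y_i$, of cardinality at most $\nu$, and of embeddings $g_i:X_i\to Y_i$. Start with the inclusion of $X_0=N$ into $Y_0=N'$.

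The map $g_i$ is not onto, for otherwise $g_i^{-1}$ would embed $N'$ into $M$ over $N$. By $(*)$ there are $a_i\in Y_i\setminus g_i(X_i)$ and $b_i\in M$ such that $g_i$ carries $\mathrm{tp}(b_i,X_i,M)$ to $\mathrm{tp}(a_i,g_i(X_i),Y_i)$. Choose $X_{i+1}$ containing $b_i$. By the definition of types, there are $Y_{i+1}\succeq Y_i$ and $g_{i+1}\supseteq g_i$ with $g_{i+1}(b_i)=a_i$.

The map $g=\bigcup_i g_i$ is injective, so each $g^{-1}(Y_i)$ lies in some $X_j$. Hence $g^{-1}(Y_\delta)=X_\delta$ for some limit $\delta<\nu^+$. This contradicts $g(b_\delta)\in Y_\delta\setminus g(X_\delta)$.

(2) A saturated model $M$ satisfies $(*)$ for every $\nu<\|M\|$, so the second assertion follows from (1) by back and forth. For the first, let $M_1,M_2$ be the two models and take $N_\ell\preceq M_\ell$ of cardinality $\chi$. By 1.2 and categoricity, both $N_\ell$ embed into the model of cardinality $\lambda$. So $N_1$ embeds into an extension of $N_2$ of cardinality $\chi$, and hence into $M_2$ by (1). Now apply the second assertion. $\square_{1.5}$

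We quote Morley's omitting types theorem in its Ehrenfeucht–Mostowski form ([Mo]; see [Sh90, VII §5] or [Ba, Appendix A]). The types being omitted here are the quantifier-free types realized in no $A_\alpha$.

**Fact 1.6.** *Let $A_\alpha$, for $\alpha<(2^\chi)^+$, be structures in one vocabulary of cardinality at most $\chi$, with $\|A_\alpha\|\ge\beth_\alpha$. Then there are structures $A(I)$, one for each linear order $I$, with the following properties. The structure $A(I)$ is generated by distinct elements $x_t$ $(t\in I)$. The quantifier-free type of $(x_{t_1},\dots,x_{t_n})$, for $t_1<\dots<t_n$, depends only on $n$ and is realized in some $A_\alpha$.*

An *EM system* is a functor $E$ from linear orders and order embeddings to models and embeddings such that:

- $E$ takes inclusions to inclusions;
- $\|E(I)\|=|I|+\chi$;
- $E(I)$ is the union of the $E(s)$ for finite $s\subseteq I$.

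Suppose that each $A_\alpha$ is an expansion of a model, with Skolem functions for $\mathcal F$ and $\chi$ distinct constants. For finite $s\subseteq t$, the structure $A(t)$ is isomorphic to a substructure of some $A_\alpha$, so $A(s)\restriction L\preceq A(t)\restriction L$ are models. Taking directed unions, we see that $I\mapsto A(I)\restriction L$ is an EM system. Since $\lambda>H$, EM systems exist.

**Claim 1.7.** *Let $E$ be an EM system and let $u\subseteq I\subseteq J$ be linear orders. Suppose that $W\subseteq J$ is convex, contains $J\setminus I$, is disjoint from $u$, and has infinite intersection with $I$. If a type over a small $B\preceq E(u)$ is realized in $E(J)$, then it is realized in $E(I)$.*

*Proof.* A realization lies in $E(u\cup s)$ for some finite $s\subseteq J$. Define an order embedding $\pi:u\cup s\to I$ by moving $s\cap W$ into $W\cap I$ and fixing all other points. Then $E(\pi)$ is an embedding over $E(u)$. $\square_{1.7}$

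**Claim 1.8.** *Let $N\preceq C$ with $N$ small and $C$ large.*

1. *$C$ realizes every type over $N$.*
2. *Every small extension of $N$ embeds into $C$ over $N$.*

*Proof.* First, $|S(B)|\le\theta$ for every small $B$. Otherwise, amalgamating $\lambda$ times, we get an extension of $B$ of cardinality $\lambda$ which realizes $\lambda$ types over $B$. By categoricity we may take it to be $E(\lambda)$ for an EM system $E$. Then $B\preceq E(\alpha)$ for some $\alpha<\lambda$. By 1.7 with $W=[\alpha,\lambda)$, all these types are realized in the small model $E(\alpha+\omega)$, which is impossible.

So there is a strictly increasing continuous chain $\langle M_\alpha:\alpha<\lambda\rangle$ of small models in which $M_{\alpha+1}$ realizes all of $S(M_\alpha)$. Its union realizes every type over each of its small submodels. By categoricity, so does every model of cardinality $\lambda$. There is such a model between $N$ and $C$, which gives (1). Part (2) follows from (1) and 1.5(1) with $\nu=\theta$. $\square_{1.8}$

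**Definition 1.9.** For small $N\preceq M$ and $a\in N^*$, the *average of $a$ over $M$* is
$$\mathrm{av}_N(a,M)=\mathrm{tp}(e_{N,M}(a),M,M^*).$$
A type in $S(M)$ *does not fork over $N$* if it equals $\mathrm{av}_N(a,M)$ for some $a\in N^*$.

**Claim 1.10.** *Let $N\preceq M$ be small and $a\in N^*$.*

1. *An embedding $h:M\to M'$ over $N$, with $M'$ small, carries $\mathrm{av}_N(a,M)$ to $\mathrm{av}_N(a,M')\restriction h(M)$. So averages commute with restrictions and with isomorphisms over $N$.*
2. *If $N\preceq N'\preceq M$, then $\mathrm{av}_N(a,M)=\mathrm{av}_{N'}(e_{N,N'}(a),M)$.*
3. *Every non-algebraic $p\in S(N)$ has a non-algebraic extension in $S(M)$.*
4. *For every $q\in S(M)$ there is a submodel of cardinality $\chi$ over which $q$ does not fork.*
5. *If $M$ is the union of an increasing chain $\langle M_i:i<\delta\rangle$ and $q\in S(M)$, then there is $i$ such that $q$ does not fork over $M_i$.*

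*Proof.* For (1), note that $h^*$ extends $h$ and $h^*e_{N,M}=e_{N,M'}$. For (2), note that $e_{N,M}=e_{N',M}\,e_{N,N'}$.

The remaining parts use 1.8(1). For (3), realize $p$ by some $c\in N^*$. Then $\mathrm{av}_N(c,M)$ extends $p$, and it is non-algebraic by 1.2(2). For (4), realize $q$ in $M^*$ and apply 1.2(3). For (5), the ranges of the maps $e_{M_i,M}$ form a chain. Its union is a large submodel of $M^*$ containing $M$, so it realizes $q$. $\square_{1.10}$

In first-order terms, $\mathrm{av}_N(a,M)$ is a coheir of its restriction to $N$. For $b\in Y\succeq N$, the type of $b$ over the copy of $N^*$ in $Y^*$ is an heir of its restriction to $N$. The next lemma says that the two agree.

**Lemma 1.11.** *Let $N\preceq B\preceq N^*$ with $B$ small, and let $a\in N^*$. If $N\preceq Y$ and $b\in Y$ realizes $\mathrm{av}_N(a,N)$, then $b$ realizes $\mathrm{av}_N(a,e_{N,Y}(B))$ in $Y^*$.*

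*Proof.* For any $Y\succeq N$, write $B_Y=e_{N,Y}(B)$, so that $N\preceq B_Y\preceq Y^*$. Call a pair $(b,Y)$ with $b\in Y$ *good* if $b$ realizes $\mathrm{av}_N(a,B_Y)$ in $Y^*$.

Let $h:Y\to Y'$ be an embedding over $N$. Then $h^*$ sends $b$ to $h(b)$ and maps $B_Y$ onto $B_{Y'}$. By 1.10(1) it carries $\mathrm{av}_N(a,B_Y)$ to $\mathrm{av}_N(a,B_{Y'})$. So $(b,Y)$ is good if and only if $(h(b),Y')$ is good. Hence goodness depends only on $\mathrm{tp}(b,N,Y)$. Every good pair realizes $\mathrm{av}_N(a,N)$, so it is enough to find one good pair.

Put $Y_0=N$ and $Y_{k+1}=Y_k^*$, and let $Y_\omega=\bigcup_{k<\omega}Y_k$. Choose a small $X\preceq Y_\omega$ containing all the models $B_{Y_k}$. By 1.8(1), some $b\in Y_\omega$ realizes $\mathrm{av}_N(a,X)$. Take $k$ with $b\in Y_k$. Restricting from $X$ to $B_{Y_k}$, we see that $b$ realizes $\mathrm{av}_N(a,B_{Y_k})$ in $Y_{k+1}=Y_k^*$. So $(b,Y_k)$ is good. $\square_{1.11}$

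**Conclusion 1.12.** *Let $N\preceq M$ be small and $q_1,q_2\in S(M)$.*

1. *(Uniqueness.) If neither type forks over $N$ and $q_1\restriction N=q_2\restriction N$, then $q_1=q_2$.*
2. *(Tameness.) If $q_1\ne q_2$, then their restrictions to some submodel of cardinality $\chi$ differ.*

*Proof.* (1) Write $q_\ell=\mathrm{av}_N(a_\ell,M)$. By 1.8(2), $M$ is isomorphic over $N$ to some $B\preceq N^*$. Let $b\in Y\succeq N$ realize the common restriction. By 1.11, $b$ realizes both types $\mathrm{av}_N(a_\ell,e_{N,Y}(B))$, so they are equal. Since $e_{N,Y}(B)$ is isomorphic to $M$ over $N$, 1.10(1) gives $q_1=q_2$.

(2) By 1.10(4) and 1.10(2), there is a submodel of cardinality $\chi$ over which neither type forks. Apply (1). $\square_{1.12}$

**Claim 1.13.** *For every small $M$ there are $N_0\preceq M$ of cardinality $\chi$ and a non-algebraic $p\in S(N_0)$ such that, whenever $N_0\preceq X\preceq M$, the type $p$ has at most one non-algebraic extension in $S(X)$.*

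*Proof.* Suppose not. We choose an increasing chain of models $N_n\preceq M$ of cardinality $\chi$ and non-algebraic types $p_n\in S(N_n)$, starting with any such pair $N_0,p_0$. By assumption, $p_n$ has two distinct non-algebraic extensions over some $N_{n+1}$ with $N_n\preceq N_{n+1}\preceq M$. By 1.12(2) we may take $\|N_{n+1}\|=\chi$. By 1.12(1), one of the two forks over $N_n$; call it $p_{n+1}$.

The $p_n$ have a common extension over $N_\omega=\bigcup_n N_n$. Indeed, by the definition of types we can successively choose small $Y_n\succeq N_n$, realizations $a_n\in Y_n$ of $p_n$, and embeddings $Y_n\to Y_{n+1}$ over $N_n$ sending $a_n$ to $a_{n+1}$. The direct limit may be taken to extend $N_\omega$, and the common image of the $a_n$ realizes every $p_n$.

By 1.10(5), there is $n$ such that this common extension does not fork over $N_n$. Then neither does its restriction $p_{n+1}$, a contradiction. $\square_{1.13}$

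## 2. Three constructions

We produce saturated models of cardinality $\theta$ from EM systems, as unions of chains, and in pairs.

**Claim 2.1.** *For every EM system $E$, the model $E(\theta)$ is saturated.*

*Proof.* Let $B\preceq E(\theta)$ with $\|B\|<\theta$, and let $q\in S(B)$. Choose $u\subseteq\theta$ with $|u|<\theta$ and $B\preceq E(u)$. Among the $\theta$ disjoint intervals $[\omega\beta,\omega\beta+\omega)$, $\beta<\theta$, there is one that misses $u$. Form $J\supseteq\theta$ by inserting $\lambda$ new points inside that interval. Then $q$ is realized in $E(J)$ by 1.8(1), and hence in $E(\theta)$ by 1.7. $\square_{2.1}$

**Claim 2.2.** *If $\delta<\lambda$ is a limit ordinal and $\langle M_i:i<\delta\rangle$ is an increasing chain of saturated models of cardinality $\theta$, then its union $M$ is saturated.*

*Proof.* Let $A\preceq M$ with $\|A\|<\theta$. Every type over $A$ extends to $M$, so it is enough to realize $q\restriction A$ in $M$ for a given $q\in S(M)$.

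By 1.10(5), $q=\mathrm{av}_Y(c,M)$ for some $Y=M_i$ and $c\in Y^*$. By 1.8(2), after replacing $M$ with an isomorphic copy over $Y$, we may assume $Y\preceq M\preceq Y^*$. By 1.2(3) there is $N\preceq Y$ with $\|N\|<\theta$ such that $A\cup\{c\}$ lies in the range of $e=e_{N,Y}$. Write $c=e(a)$, so that $q=\mathrm{av}_N(a,M)$ by 1.10(2). Choose a small $B$ with $N\preceq B\preceq N^*$ and $A\subseteq e(B)$.

As $Y$ is saturated, some $b\in Y$ realizes $\mathrm{av}_N(a,N)$. By 1.11, $b$ realizes $\mathrm{av}_N(a,e(B))$ in $Y^*$. This type agrees with $q$ on $A$, since both are restrictions of $\mathrm{av}_N(a,X)$ for any small $X\preceq Y^*$ containing $M\cup e(B)$. So $b$ realizes $q\restriction A$ in $Y^*$, and hence in $M$. $\square_{2.2}$

**Definition 2.3.** Let $\|N_0\|=\chi$ and $p\in S(N_0)$. A *$p$-pair* (a Vaughtian pair for $p$) *of cardinality $\nu$* is a pair $(N,M)$ of models of cardinality $\nu$ such that $N_0\preceq N\preceq M$, $N\ne M$, and no element of $M\setminus N$ realizes $p$ in $M$.

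**Claim 2.4.** *Suppose that for every $\alpha<(2^\chi)^+$ there is a $p$-pair $(N^\alpha,M^\alpha)$ of cardinality at least $\beth_\alpha$. Then there is a $p$-pair of saturated models of cardinality $\theta$.*

*Proof.* Expand $M^\alpha$ to a structure $A_\alpha$ by adding:

- a predicate $P$ for $N^\alpha$;
- constants for the elements of $N_0$, and a constant $d$ for an element outside $P$;
- an injection $g$ of the universe into $P$;
- Skolem functions for $\mathcal F$ under which $P$ is closed, which is possible since $N^\alpha\preceq M^\alpha$.

Take the structures $A(I)$ from 1.6. Let $M(I)=A(I)\restriction L$, and let $N(I)$ be its $P$-part. In each $A(I)$, the element $d$ is outside $P$ and $g$ is an injection into $P$. So $N(I)\ne M(I)$, and both have cardinality $|I|+\chi$.

For finite $t$, the structure $A(t)$ is isomorphic over $N_0$ to a substructure of some $A_\alpha$. Both this substructure and its $P$-part are closed under the Skolem functions. So the argument following 1.6 shows that both $M(\cdot)$ and $N(\cdot)$ are EM systems, and that $N_0\preceq N(I)\preceq M(I)$.

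Suppose that $b$ realizes $p$ in $M(I)$. Then it does so in $M(t)$ for some finite $t$. Its image in the corresponding $M^\alpha$ realizes $p$, and so satisfies $P$. Thus $b\in N(I)$.

Hence $(N(\theta),M(\theta))$ is a $p$-pair. Both of its models are saturated by 2.1. $\square_{2.4}$

## 3. Categoricity in $\mu$, for $\mu_0\le\mu\le\lambda$

We bound the size of Vaughtian pairs, and then show that every small model above the bound is saturated.

**Claim 3.1.** *There is $\mu_1$ with $\chi\le\mu_1<H$ such that no non-algebraic type $p$ over a model of cardinality $\chi$ has a $p$-pair of cardinality at least $\mu_1$.*

*Proof.* Each such $p\in S(N_0)$ is realized in an extension of cardinality $\chi$. So up to isomorphism there are at most $2^\chi$ pairs $(N_0,p)$. Since $\mathrm{cf}(H)=(2^\chi)^+$, it is enough to find a bound below $H$ for each $p$ separately.

Suppose that $p$ has no such bound. By 2.4 there is a $p$-pair $(N,M)$ of saturated models of cardinality $\theta$. We build a strictly increasing continuous chain $\langle X_\alpha:\alpha<\lambda\rangle$ of saturated models of cardinality $\theta$, with $X_0=N$. By 1.5(2), $X_\alpha$ is isomorphic to $N$ over $N_0$. So we can choose $X_{\alpha+1}$ with $(X_\alpha,X_{\alpha+1})$ isomorphic to $(N,M)$ over $N_0$. At limits, saturation is preserved by 2.2.

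The union of the chain is large, and all its realizations of $p$ lie in $N$. But $p$ has a non-algebraic extension in $S(N)$ by 1.10(3), and the union realizes this extension by 1.8(1). This is a contradiction. $\square_{3.1}$

**Theorem 3.2.** *Let $\mu_0=\mu_1^+$, so that $\mu_0<H$. Then $T$ is categorical in every $\mu$ with $\mu_0\le\mu\le\lambda$.*

*Proof.* We may assume $\mu\le\theta$. Models of cardinality $\mu$ exist by the Löwenheim–Skolem theorem. By 1.5(2), it is enough to show that each such model $M$ is saturated.

Take $N_0\preceq M$ and $p\in S(N_0)$ from 1.13. Let $A\preceq M$ with $\|A\|<\mu$, and let $q\in S(A)$. Put $\nu=\|A\|+\mu_1<\mu$, and choose $N\preceq M$ of cardinality $\nu$ containing $A\cup N_0$.

We verify $(*)$ of 1.5. Let $N\preceq X\preceq M$, and let $Y$ be a proper extension of $X$ of cardinality $\nu$. As $\nu<\mu$, the model $X$ also has a proper extension $Y'\preceq M$ of cardinality $\nu$. By 3.1, neither $(X,Y)$ nor $(X,Y')$ is a $p$-pair. So $p$ is realized by some $a\in Y\setminus X$ and by some $b\in Y'\setminus X$. The types of $a$ and $b$ over $X$ are non-algebraic extensions of $p$, so they are equal by the choice of $p$. This proves $(*)$.

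By 1.3, some extension of $N$ of cardinality $\nu$ realizes $q$. By 1.5(1), this extension embeds into $M$ over $N$. So $M$ realizes $q$. $\square_{3.2}$

**Discussion 3.3.**

1. *The measurable cardinal.* It is used only in 1.2. Any operation with the properties listed there would serve.
2. *The Hanf number.* The bound on $\mu_0$ comes only from the application of Morley's theorem in 2.4.
3. *Limit $\lambda$.* The chain in 3.1 has length $\lambda$ and consists of models of a single smaller cardinality. This is the essential use of the successor hypothesis.
4. *Above $\lambda$.* Amalgamation was obtained only for small models. Like [Sh472], the argument gives no upward transfer.
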